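\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\rvrp}{\ensuremath{\mathsf{RVRP}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\creg}{c^{\mathsf{reg}}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}

\title{Regret-Bounded Vehicle Routing: a 3-Approximation\\ and the Exact Integrality Gap of a Compact LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em regret-bounded vehicle routing problem} (\rvrp) asks to cover a metric space by as few paths from a depot as possible, where no path may be more than $R$ longer than the distance between its ends. Friggstad and Swamy gave a $15$-approximation for it, and the best previous ratio is $4$, due to Zhao and Xiao.

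We give a deterministic, strongly polynomial {\em $3$-approximation}, based on weighted matroid intersection. The guarantee also holds against the compact preflow LP of Friggstad and Swamy, whose integrality gap they bounded by $27$, and we show that this gap is {\em exactly $3$}. We further obtain a $4$-approximation for the school bus problem, and a $2$-approximation, with a matching integrality gap, for covering all nodes by $k$ paths of minimum total regret.
\end{abstract}

\section{Introduction}

A passenger on a shared vehicle cares about how much longer her ride is than a direct trip. This excess is her {\em regret}. In the {\em regret-bounded vehicle routing problem} (\rvrp), the input is a metric $c$ on a depot $r$ and a set $V$ of clients, together with a bound $R\ge 0$. A path $P$ from $r$ to $v$ has regret $c(P)-c_{rv}$, and the task is to visit all clients with the smallest number $O^*$ of such paths, each of regret at most $R$.

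Deciding whether $O^*=1$ is NP-hard, so no ratio below $2$ is possible unless P${}={}$NP~\cite{FS14}. Friggstad and Swamy~\cite{FS17} introduced two compact LPs for \rvrp, and rounded them with ratios $27$ and $15$. The best ratio was later lowered to $10$ by Blauth, Traub and Vygen~\cite{BTV23}, and recently to $4$ by Zhao and Xiao~\cite{ZX26}.

\paragraph{Our contributions.}
In Section~\ref{sec:alg}, we give a combinatorial algorithm that returns at most $3O^*-1$ paths (Theorem~\ref{thm:main}). For the {\em school bus problem}, in which vehicles also have a capacity, this improves the ratio from $5$~\cite{ZX26} to $4$.

In Section~\ref{sec:lp}, we settle the strength of the preflow LP \eqref{R1} of~\cite{FS17}. Our algorithm returns at most three times its value (Theorem~\ref{thm:upper}), and there are instances that need three paths although the LP value is arbitrarily close to $1$ (Theorem~\ref{thm:lower}). So its integrality gap is {\em exactly} $3$. The upper bound also applies to the configuration LP.

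In Section~\ref{sec:total}, we consider covering all clients by $k$ paths of minimum {\em total} regret. We give a $2$-approximation, and show that the natural flow LP has integrality gap exactly $2$ for every $k$. For a single path with a given end node, this was shown in~\cite[Theorem~6.1]{FS17}.

We do not determine the approximability of \rvrp, which now lies between $2$ and $3$. Theorem~\ref{thm:lower} shows that a ratio below $3$ cannot be proved against \eqref{R1}, but it does not rule out stronger relaxations. We make no progress on orienteering, the other subject of~\cite{FS17}.

\smallskip
Our approach is to relax each route to a tree with a marked entry node and a marked exit node, and to extend the notion of regret to such trees. The cheapest partition of $V$ into $k$ marked trees can be computed {\em exactly}, since it is a common base of two matroids. Walking around a tree at most doubles its regret. Hence, for $k=O^*$, we get $k$ paths of total regret at most $2kR$, and these can be cut into at most $k+2k$ feasible paths. To compare with LP solutions, we use an uncrossing argument that moves any fractional solution into the matroid-intersection polytope at no cost.

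\paragraph{Related work.}
Bock et al.~\cite{BGKS13} began the study of approximation algorithms for \rvrp, and the first constant ratio for general metrics is due to Friggstad and Swamy~\cite{FS14}. All subsequent algorithms mentioned above, and ours, end with the path-splitting step of~\cite{FS14}. Tree metrics admit a $2$-approximation~\cite{BP19}, and asymmetric metrics a $23$-approximation~\cite{CT26}. If all clients are at the same large distance from $r$, then \rvrp\ is the problem of covering a metric by few paths of bounded length. Arkin, Hassin and Levin~\cite{AHL06} gave a $3$-approximation for this special case, and we know of no better ratio for it.

Two earlier constructions are close to ours. Zhao and Xiao~\cite{ZX26} use weighted matroid {\em parity} on two copies of the client graph that share a forest, with depot edges in one copy and negatively weighted marker edges in the other; the trees are paired up to form closed tours. Our construction can be viewed as a version of theirs with one open route per tree, for which matroid intersection suffices. Much earlier, matroid intersection was used to relax path problems with several depots and terminals~\cite{RS06,BR12}. Our uncrossing argument is in the spirit of splitting-off proofs of the parsimonious property~\cite{GB93}.

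\section{Preliminaries and notation}

Let $n=|V|\ge1$ and $D_v=c_{rv}$. For $S\subseteq V$, let $E(S)$ be the set of all edges with both ends in $S$. A path or walk is {\em rooted} if it starts at $r$. For a vector $d$ and a set $X$ of coordinates, $d(X)$ is the sum of $d$ over $X$.

\paragraph{The regret metric.}
Following~\cite{FS14}, set $\creg_{uv}=D_u+c_{uv}-D_v$. These numbers are nonnegative and obey the triangle inequality, and $\creg_{rv}=0$. The regret of a rooted walk is its $\creg$-length, and $\creg(C)=c(C)$ for every directed cycle $C$. Deleting an occurrence of a client from a rooted walk, including the last one, never increases the regret; we call this {\em shortcutting}. In particular, we may assume that the paths of a solution partition $V$.

\begin{lemma}[\cite{FS14}]\label{lem:split}
Let $R>0$. The clients on a rooted path of regret $\rho$ can be covered by at most $\max\{1,\lceil\rho/R\rceil\}$ rooted paths, each of regret at most $R$.
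\end{lemma}

\begin{proof}
Group the clients according to which of the intervals $[0,R],(R,2R],(2R,3R],\dots$ contains the regret of the prefix ending at that client. Each nonempty group is a subpath of $\creg$-length at most $R$. Joining $r$ to its first node adds no regret.
\end{proof}

\paragraph{Matroid intersection.}
For a matroid $M$, let $P(M)$ be the convex hull of the incidence vectors of its independent sets. We use the following classical results; see~\cite[Chapters 41 and 50]{Sch03}.

\begin{theorem}[Edmonds~\cite{Edm70}]\label{thm:edmonds}
\begin{enumerate}[(i), itemsep=0pt]
\item If $M$ is the graphic matroid of a graph, then $P(M)$ consists of the vectors $y\ge0$ that put weight at most $|U|-1$ on the edges inside $U$, for every nonempty node set $U$.
\item For matroids $M_1,M_2$ on the same ground set, the polytope $P(M_1)\cap P(M_2)$ is integral. Given independence tests and weights of arbitrary sign, a minimum-weight common base, if one exists, can be found in strongly polynomial time.
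\end{enumerate}
\end{theorem}

\section{A 3-approximation for \rvrp}\label{sec:alg}

\begin{defn}
An {\em anchored tree} is a tree $Z$ on a nonempty subset of $V$, together with an {\em entry} node $u$ and an {\em exit} node $v$ of $Z$, which may coincide. Its weight is
\[
\wt(Z)=D_u+c(Z)-D_v .
\]
An {\em anchored forest} $\F$ is a family of anchored trees whose node sets partition $V$, and $\wt(\F)$ is their total weight. For $1\le k\le n$, let $W_k$ be the minimum weight of an anchored forest with exactly $k$ trees.
\end{defn}

We have $\wt(Z)\ge0$, since $c(Z)\ge c_{uv}\ge D_v-D_u$. Deleting $r$ from a rooted path leaves an anchored tree whose weight equals the regret of the path. In the other direction, we lose a factor of $2$.

\begin{lemma}\label{lem:double}
Given an anchored tree $Z$, we can find a rooted path on its nodes with regret at most $2\wt(Z)$.
\end{lemma}

\begin{proof}
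Let $K$ be the path in $Z$ from the entry $u$ to the exit $v$. Doubling the edges outside $K$ gives a $u$-$v$ walk of length $2c(Z)-c(K)$ through all nodes of $Z$. After we prepend the edge $ru$, the regret is
\[
D_u+2c(Z)-c(K)-D_v=2\wt(Z)-\bigl(D_u+c(K)-D_v\bigr)\le 2\wt(Z).
\]
Now shortcut repeated nodes.
\end{proof}

We encode an anchored forest by the incidence vectors $y$ of its edges, $a$ of its entries, and $b$ of its exits. Let $\Q$ be the set of nonnegative vectors $(y,a,b)\in\mathbb R^{E(V)}\times\mathbb R^V\times\mathbb R^V$ such that
\begin{align}
y(E(S))&\le |S|-\max\{1,\,a(S),\,b(S)\} &&\forall\,\emptyset\ne S\subseteq V,\label{Q1}\\
y(E(V))+a(V)&=y(E(V))+b(V)=n.\label{Q2}
\end{align}
Let $\Q_k$ consist of the points of $\Q$ with $a(V)=k$, and define
\[
\wt(y,a,b)=\sum_{e\in E(V)}c_ey_e+\sum_{v\in V}D_v(a_v-b_v).
\]

\begin{lemma}\label{lem:polytope}
The polytope $\Q$ is the convex hull of the anchored forests. For every integer $1\le k\le n$, the polytope $\Q_k$ is the convex hull of the anchored forests with $k$ trees, and one of minimum weight can be found in strongly polynomial time.
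\end{lemma}

\begin{proof}
Add a new node $t$. Identify the coordinates of $a$ with the edges $A=\{rv:v\in V\}$, and those of $b$ with the edges $B=\{vt:v\in V\}$. Define two matroids on $E(V)\cup A\cup B$:
\begin{itemize}[itemsep=0pt]
\item $M_1$ is the direct sum of the graphic matroid on $E(V)\cup A$ and the free matroid on $B$;
\item $M_2$ is the direct sum of the graphic matroid on $E(V)\cup B$ and the free matroid on $A$.
\end{itemize}
By Theorem~\ref{thm:edmonds}(i), nonnegativity and \eqref{Q1} describe $P(M_1)\cap P(M_2)$; the bounds $a_v,b_v\le1$ arise from $S=\{v\}$. The equations \eqref{Q2} make two valid inequalities tight. So $\Q$ is a face of this polytope, and is integral.

An integer point of $\Q$ is a triple of sets $F\subseteq E(V)$, $A'\subseteq A$, $B'\subseteq B$ such that $F\cup A'$ is a spanning tree of $V\cup\{r\}$ and $F\cup B'$ is a spanning tree of $V\cup\{t\}$. Equivalently, $(V,F)$ is a forest in which every component meets exactly one edge of $A'$ and exactly one edge of $B'$. This is an anchored forest with $|A'|=|B'|$ trees.

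Now replace both free matroids by uniform matroids of rank $k$. This adds the constraints $a(V)\le k$ and $b(V)\le k$, and $\Q_k$ is a face of the resulting intersection. Its integer points are exactly the common bases of the two new matroids. As $\wt$ is linear, Theorem~\ref{thm:edmonds}(ii) completes the proof.
\end{proof}

The algorithm is as follows.

{\small\medskip\hrule
\begin{enumerate}[label=A\arabic*., itemsep=0.3ex]
\item For each $k=1,\dots,n$, compute an anchored forest $\F_k$ with $k$ trees and weight $W_k$ (Lemma~\ref{lem:polytope}).
\item Turn each tree of $\F_k$ into a rooted path (Lemma~\ref{lem:double}).
\item If $R>0$, split these paths into paths of regret at most $R$ (Lemma~\ref{lem:split}). If $R=0$, discard every $k$ with $W_k>0$; note that $W_n=0$.
\item Return the smallest of the resulting solutions.
\end{enumerate}
\hrule\medskip}

\paragraph{Analysis.}
Let $N$ be the number of paths returned.

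\begin{lemma}\label{lem:count}
Let $1\le k\le n$. If $W_k=0$, then $N\le k$. If $W_k>0$ and $R>0$, then $N<k+2W_k/R$.
\end{lemma}

\begin{proof}
A tree $Z$ of $\F_k$ with $\wt(Z)=0$ yields one path. A tree with $\wt(Z)>0$ yields at most $\lceil 2\wt(Z)/R\rceil<1+2\wt(Z)/R$ paths. Sum over the trees.
\end{proof}

\begin{theorem}\label{thm:main}
The algorithm runs in strongly polynomial time and returns an \rvrp-solution with at most $3O^*-1$ paths.
\end{theorem}

\begin{proof}
Feasibility and the running time follow from Lemmas~\ref{lem:split}, \ref{lem:double} and~\ref{lem:polytope}. Let $k=O^*$. Deleting $r$ from an optimal solution gives an anchored forest with $k$ trees, each of weight at most $R$. So $W_k\le kR$. By Lemma~\ref{lem:count}, either $N\le k$ or $N<3k$.
\end{proof}

\begin{corollary}
The school bus problem, in which each path may in addition serve at most $C$ clients, has a $4$-approximation.
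\end{corollary}

\begin{proof}
We apply the reduction of~\cite{BGKS13}. Cut each of our $N$ paths into consecutive groups of at most $C$ clients, and serve each group from $r$. This gives at most $N+n/C$ feasible paths. Both $O^*$ and $n/C$ are lower bounds on the optimum.
\end{proof}

\section{Compact LPs for \rvrp\ and their integrality gaps}\label{sec:lp}

We first recall the preflow LP of~\cite[Section~5.1]{FS17}. For each $v\in V$, it has a vector $x^v$ on the arcs of the complete digraph on $V\cup\{r\}$, and numbers $z^v_u$ for $u\in V$.
\begin{alignat}{3}
\min\quad && \sum_{v\in V} z^v_v & \tag{R1}\label{R1}\\
\text{s.t.}\quad && x^v(\din(u))&\ge x^v(\dout(u)) &\qquad&\forall u,v\in V\notag\\
&& x^v(\din(S))&\ge z^v_u &&\forall v\in V,\ S\subseteq V,\ u\in S\label{Rcut}\\
&& \sum_e c_ex^v_e&\le (D_v+R)z^v_v &&\forall v\in V\label{Rcost}\\
&& x^v(\dout(r))&=z^v_v &&\forall v\in V\label{Rval}\\
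&& \sum_{v\in V}z^v_u&\ge1 &&\forall u\in V,\qquad x,z\ge0.\notag
\end{alignat}
Section~\ref{sec:upper} proves an upper bound of $3$ on its integrality gap, by way of a weaker LP. Section~\ref{sec:lower} proves the matching lower bound.

\subsection{The upper bound}\label{sec:upper}

Consider the digraph on $V\cup\{r,t\}$ with arcs $(r,v)$ and $(v,t)$ for $v\in V$, and arcs $(u,v)$ for distinct $u,v\in V$. Set $\creg_{vt}=0$.

\begin{defn}
A {\em fractional cover} is a pair $(f,g)$, where $f\ge0$ is an $r$-$t$ flow and $g\ge0$ is supported on arcs with both ends in $V$, such that
\[
(f+g)(\din(S))\ge1\qquad\forall\,\emptyset\ne S\subseteq V.
\]
We write $|f|$ for the value of $f$, and set $\cost(f,g)=\sum_e\creg_ef_e+\sum_ec_eg_e$.
\end{defn}

Our relaxation is
\begin{equation}
\min\ |f|\qquad\text{s.t.}\qquad (f,g)\text{ is a fractional cover},\quad \cost(f,g)\le R\,|f|.\tag{C}\label{C}
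\end{equation}
It has a polynomial-size formulation, since the cut constraints say that the capacities $f+g$ support a unit flow from $r$ to each client. It is also at most as strong as the {\em configuration LP}, which assigns nonnegative weights of minimum sum to the rooted paths of regret at most $R$ so that each client is covered to an extent of at least $1$. Indeed, we may send each weight along its path and on to $t$, and take $g=0$.

\begin{lemma}\label{lem:weaker}
$\OPT_{\ref{C}}\le\OPT_{\ref{R1}}$.
\end{lemma}

\begin{proof}
Let $(x,z)$ be feasible for \eqref{R1}, and fix $v\in V$. By \eqref{Rcut} with $u=v$, there is an $r$-$v$ flow $f^v\le x^v$ of value $z^v_v$, which we may take to be a weighted sum of simple paths. By \eqref{Rval}, $f^v$ and $x^v$ agree on $\dout(r)$. Let $g^v$ be the restriction of $x^v-f^v$ to the arcs inside $V$, and extend $f^v$ by sending $z^v_v$ units along $(v,t)$. Then \eqref{Rcost} gives
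\[
\cost(f^v,g^v)\le\sum_ec_ex^v_e-D_vz^v_v\le Rz^v_v.
\]
Put $f=\sum_vf^v$ and $g=\sum_vg^v$, so that $|f|=\sum_vz^v_v$ and $\cost(f,g)\le R|f|$. For $u\in S\subseteq V$, we have $(f+g)(\din(S))=\sum_vx^v(\din(S))\ge\sum_vz^v_u\ge1$.
\end{proof}

A fractional cover may enter a client more than once, whereas the trees of an anchored forest are disjoint. The next lemma removes this difference.

\begin{lemma}\label{lem:uncross}
For every fractional cover $(f_0,g_0)$, there is a fractional cover $(f,g)$ with $|f|\le|f_0|$, $\cost(f,g)\le\cost(f_0,g_0)$, and $(f+g)(\din(v))=1$ for all $v\in V$.
\end{lemma}

\begin{proof}
Among all fractional covers that satisfy the first two conditions, choose one minimizing $\Phi=2\sum_ef_e+\sum_eg_e$. The minimum is attained, as this is a feasible LP with a nonnegative objective. Write $h=f+g$ and $\varphi(v)=f(\din(v))$.

The support of $f$ is acyclic. Otherwise it contains a directed cycle, necessarily inside $V$. Moving a small amount from $f$ to $g$ on this cycle preserves $h$, $|f|$ and the cost, and lowers $\Phi$. Hence $f$ is a weighted sum of simple $r$-$t$ paths. Those through $v$ have total weight $\varphi(v)$, and each of them enters every $S\subseteq V$ that contains $v$. Thus
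\begin{equation}\label{eq:through}
f(\din(S))\ge\varphi(v)\qquad\forall\,v\in S\subseteq V.
\end{equation}
Call a nonempty set $S\subseteq V$ {\em tight} if $h(\din(S))=1$. By submodularity of $S\mapsto h(\din(S))$, the union and the intersection of two intersecting tight sets are tight.

\smallskip
{\em Step 1: $\varphi(v)\le1$ for all $v\in V$.}
Suppose $\varphi(v)>1$. By \eqref{eq:through}, no tight set contains $v$. Fix $u$ with $f_{uv}>0$, and let $X=\{w:f_{vw}>0\}$. By acyclicity, $u\notin X$.

There is some $w\in X$ such that no tight set contains both $u$ and $w$. Otherwise, the union $S$ of all tight sets containing $u$ is tight, contains $X$, and avoids $v$. All flow leaving $v$ then enters $S$, which gives $1=h(\din(S))\ge\varphi(v)>1$.

For this $w$, decrease $f$ by $\varepsilon$ on $(u,v)$ and $(v,w)$, and increase it by $\varepsilon$ on $(u,w)$. If $(u,w)=(r,t)$, omit the increase. The result is a flow of no larger value. The cost does not go up: use the triangle inequality for $\creg$ if $w\ne t$, and $\creg_{uv}\ge0$ if $w=t$. The quantity $h(\din(S))$ drops only if
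\[
v\in S\ \text{ and }\ u,w\notin S,\qquad\text{or}\qquad v\notin S\ \text{ and }\ u,w\in S.
\]
No such set is tight. So for small $\varepsilon>0$ we obtain a fractional cover with smaller $\Phi$, a contradiction.

\smallskip
{\em Step 2: $h(\din(v))=1$ for all $v\in V$.}
Suppose $h(\din(v))>1$. By Step~1, $g(\din(v))>0$. Every arc $(u,v)$ with $g_{uv}>0$ enters some tight set, since otherwise we could decrease $g_{uv}$. Let $S$ be the intersection of all tight sets containing $v$. Then $S$ is tight, and all these arcs enter $S$. By \eqref{eq:through},
\[
1=g(\din(S))+f(\din(S))\ge g(\din(v))+\varphi(v)=h(\din(v))>1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:dominate}
For every fractional cover $(f,g)$, there is a point $(y,a,b)\in\Q$ with $a(V)\le|f|$ and $\wt(y,a,b)\le\cost(f,g)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uncross}, we may assume that $h=f+g$ has in-degree $1$ at every client. Set $y_{uv}=h_{uv}+h_{vu}$, $a_v=f_{rv}$ and $b_v=f_{vt}$. For nonempty $S\subseteq V$, summing the in-degrees over $S$ gives
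\[
y(E(S))=|S|-h(\din(S)).
\]
We have $h(\din(S))\ge1$ and $h(\din(S))\ge a(S)$. By flow conservation, also $h(\din(S))\ge f(\din(S))=f(\dout(S))\ge b(S)$. This proves \eqref{Q1}. Equation \eqref{Q2} follows from $h(\din(V))=a(V)=b(V)=|f|$. Finally, conservation makes the $D$-terms in $\creg$ telescope:
\[
\sum_e\creg_ef_e=\sum_{u\ne v\in V}c_{uv}f_{uv}+\sum_{v\in V}D_v(a_v-b_v),
\]
where the first sum on the right is over ordered pairs. Adding $\sum_ec_eg_e$ shows that $\cost(f,g)=\wt(y,a,b)$.
\end{proof}

\begin{theorem}\label{thm:upper}
The algorithm of Section~\ref{sec:alg} returns at most $3\,\OPT_{\ref{C}}$ paths. Hence \eqref{C}, \eqref{R1} and the configuration LP have integrality gap at most $3$.
\end{theorem}

\begin{proof}
Let $L=\OPT_{\ref{C}}$. By Lemmas~\ref{lem:dominate} and~\ref{lem:polytope}, there is a random anchored forest $\F$ with $\mathbb E|\F|\le L$ and $\mathbb E\,\wt(\F)\le RL$. Note that $W_{|\F|}\le\wt(\F)$ for every outcome. If $R>0$, then Lemma~\ref{lem:count} gives
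\[
N\le\mathbb E\bigl[\,|\F|+2\wt(\F)/R\,\bigr]\le3L.
\]
If $R=0$, then $\wt(\F)=0$ with probability $1$, and Lemma~\ref{lem:count} gives $N\le\mathbb E|\F|\le L$. The bounds for the other two LPs follow because their values are at least $L$.
\end{proof}

\subsection{A matching lower bound}\label{sec:lower}

We use a variant of the ladder in~\cite[Section~6]{FS17}. For an integer $m\ge2$ and $H\ge m$, the {\em cycle gadget} has two nodes $s$ and $p$, joined by two internally disjoint paths ({\em rails}) of $m$ unit-length edges each. An edge of length $H$ joins $r$ to $s$. Our instances are shortest-path metrics of graphs that contain this gadget, and the other edges never shorten a distance between two of its nodes. Thus every node $u$ of the cycle has $D_u=H+c_{su}$ and $\creg_{su}=\creg_{up}=0$.

Let $x^\circ$ put weight $1$ on $(r,s)$, weight $\frac34$ on every rail arc directed towards $p$, and weight $\frac14$ on the reverse of every such arc.

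\begin{lemma}\label{lem:gadget}
\begin{enumerate}[(i), itemsep=0pt]
\item A rooted path that visits every node of the cycle has regret at least $2m-2$.
\item The vector $x^\circ$ is a unit $r$-$p$ flow of $c$-cost $H+2m$, and $x^\circ(\din(S))\ge1$ for every $S\subseteq V$ that meets the cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the path have regret $\rho$. Shortcut it to the cycle nodes, insert $s$ right after $r$, and append $p$. None of this increases the regret. We obtain an $s$-$p$ walk of length at most $m+\rho$ through all cycle nodes, which we may expand into a walk along the edges of the cycle. All edges of a rail are traversed with the same parity, and this parity is odd for exactly one rail. On the other rail, at most one edge is unused, because all its nodes are visited. So the length is at least $m+2(m-1)$.

(ii) Each rail carries net flow $\frac12$, and each of the $2m$ edges carries total weight $1$. If $s\in S$, then $(r,s)$ enters $S$. Otherwise, take a maximal run of consecutive cycle nodes in $S$. Two arcs of the cycle enter $S$ at the ends of this run, and at least one of them is directed towards $p$. Their total weight is at least $\frac34+\frac14$.
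\end{proof}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$, there is an instance with $O^*\ge3$ and $\OPT_{\ref{R1}}\le1+\varepsilon$. Hence the integrality gaps of \eqref{R1} and \eqref{C} are exactly $3$.
\end{theorem}

\begin{proof}
Take the cycle gadget with $H=m$. Add two clients $q$ and $w$, edges $pq$ and $qw$ of length $m-1$, and an edge $rw$ of length $2m$. Then $D_p=D_w=2m$ and $D_q=3m-1$. Set $R=2m-3$.

Let $u$ be a cycle node. A shortest $u$-$w$ path passes through $q$ or $r$, so $c_{uw}=\min\{c_{up}+2m-2,\ D_u+D_w\}$. Since $c_{up}=D_w-D_u\ge0$ and $D_u\ge m$, we get
\[
\creg_{wu}\ge\creg_{uw}=\min\{2m-2,\ 2D_u\}=2m-2>R.
\]
Therefore a feasible path through $w$ visits no cycle node. By Lemma~\ref{lem:gadget}(i), the cycle needs at least two further paths. So $O^*\ge3$.

Now let $\eta=2/R$. Obtain $x^q$ from $x^\circ$ by adding weight $1$ on $(p,q)$ and on $(q,w)$, and weight $\eta$ on $(r,q)$. Set $z^q_q=1+\eta$ and $z^q_u=1$ for $u\ne q$, and set all other variables to $0$. We check that this is feasible for \eqref{R1}.

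In-degree equals out-degree at every cycle node and exceeds it at $q$ and $w$. Constraint \eqref{Rval} and the covering constraints are immediate. For \eqref{Rcut}, a set containing $q$ is entered by at least $1+\eta$, because $x^q$ dominates an $r$-$q$ flow of this value. Every other nonempty set either meets the cycle or equals $\{w\}$, and so is entered by at least $1$. Finally, \eqref{Rcost} holds because
\[
\sum_ec_ex^q_e=3m+2(m-1)+\eta D_q=(1+\eta)D_q+(2m-1)=(1+\eta)(D_q+R).
\]
Hence $\OPT_{\ref{R1}}\le1+\frac{2}{2m-3}$, which tends to $1$ as $m$ grows. The last claim follows from Lemma~\ref{lem:weaker} and Theorem~\ref{thm:upper}.
\end{proof}

Rounding the LP value up does not help. Glue $j$ copies of this instance together at $r$. Clients $u,v$ in different copies have $\creg_{uv}=2D_u\ge2m>R$. So $O^*\ge3j$, while the LP value is at most $(1+\eta)j$.

\section{Minimum total regret with $k$ paths}\label{sec:total}

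We now fix $1\le k\le n$, and ask for at most $k$ rooted paths that cover $V$ and have minimum total regret. A relaxation is
\begin{equation}
\min\ \cost(f,g)\qquad\text{s.t.}\qquad(f,g)\text{ is a fractional cover},\quad|f|\le k.\tag{T}\label{T}
\end{equation}
Imposing $g=0$ gives the usual flow relaxation with cut constraints.

\begin{theorem}\label{thm:total}
In strongly polynomial time, we can cover $V$ by $k$ rooted paths of total regret at most $2\,\OPT_{\ref{T}}$. For every $k$, the integrality gap of \eqref{T} is exactly $2$, with or without the constraint $g=0$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:dominate} gives a point of $\Q$ with $a(V)\le k$ and weight at most $\OPT_{\ref{T}}$. The forest of $n$ singletons has $a(V)=n\ge k$ and weight $0$. So some convex combination of these two points lies in $\Q_k$ and has weight at most $\OPT_{\ref{T}}$. By Lemma~\ref{lem:polytope}, $W_k\le\OPT_{\ref{T}}$. Applying Lemma~\ref{lem:double} to the trees of $\F_k$ gives the required paths.

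For the lower bound, glue $k$ cycle gadgets with $H=km$ together at $r$. In each gadget, use the flow $x^\circ$, continued along $(p,t)$, and let $g=0$. By Lemma~\ref{lem:gadget}(ii), this is a fractional cover of value $k$, and its cost is $k(H+2m-D_p)=km$.

Now consider an integer solution. If some path visits two gadgets, its regret is at least $2H=2km$. Otherwise each gadget is covered by exactly one path, and Lemma~\ref{lem:gadget}(i) gives total regret at least $k(2m-2)$. The ratio to the fractional cost is thus at least $2-2/m$.
\end{proof}

Combining Theorem~\ref{thm:total} for $k=O^*$ with Lemma~\ref{lem:split}, and trying all values of $k$, gives a tradeoff between the number of vehicles and the regret.

\begin{corollary}
For every $\varepsilon>0$, we can efficiently cover $V$ by at most $(1+\varepsilon)O^*$ rooted paths, each of regret at most $2R/\varepsilon$.
\end{corollary}

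\end{document}
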